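\documentclass{amsart}

\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\inj}{inj}
\DeclareMathOperator{\Arcsinh}{Arcsinh}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\TT}{\mathcal{T}}
\newcommand{\p}{\partial}
\newcommand{\e}{\varepsilon}
\newcommand{\g}{\gamma}
\newcommand{\G}{\Gamma}
\newcommand{\Om}{\Omega}

\begin{document}

\title[Isoperimetric inequalities in surfaces and graphs]{A short proof of the isoperimetric correspondence between Riemann surfaces and graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Mart\'{\i}nez-P\'erez and Rodr\'{\i}guez attached a graph to every non-exceptional Riemann surface, possibly with injectivity radius zero, and showed that a regular surface satisfies the linear isoperimetric inequality exactly when its graph does.
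We give a short proof of this theorem by viewing the graph as the intersection graph of a covering.
The proof gives explicit constants and allows a wider range of parameters.
\end{abstract}

\maketitle

\section{Introduction}

The linear isoperimetric inequality controls a good part of the analysis on a non-compact manifold.
It forces the bottom of the spectrum of the Laplacian to be positive \cite{Ch}, and the converse holds under a lower Ricci curvature bound \cite{Bu1}.
On Riemann surfaces it is also tied to the exponent of convergence \cite{FR}.
It is therefore useful to be able to test it on a discrete model.

Let $A$ and $L$ denote area and length on a Riemannian surface $X$.
For a set $S$ of vertices of a graph $\G$, let $\p S$ be the set of vertices outside $S$ with a neighbor in $S$.
The \emph{Cheeger constants} of $X$ and $\G$ are
\[
h(X)=\inf_\Om \frac{L(\p\Om)}{A(\Om)}\,,
\qquad
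h(\G)=\inf_S \frac{|\p S|}{|S|}\,,
\]
where $\Om\neq\emptyset$ is open and bounded, and $S\neq\emptyset$ is finite.
A surface or graph satisfies the \emph{linear isoperimetric inequality} (LII) when its Cheeger constant is positive.

Kanai \cite{K} proved that a complete manifold with positive injectivity radius and Ricci curvature bounded below has LII if and only if a net in it does.
We are concerned with \emph{non-exceptional} Riemann surfaces, that is, quotients of the upper half-plane $\HH$ by torsion-free Fuchsian groups, with the Poincar\'e metric of curvature $-1$.
Cusps and short geodesics put these surfaces outside the scope of Kanai's theorem (see \cite{CGPR} for what survives in genus zero).
Mart\'{\i}nez-P\'erez and Rodr\'{\i}guez \cite{MR} overcame this with a graph $\G_\delta(X)$ in which each very thin collar becomes a single vertex.
Their main result, \cite[Theorem 3.7]{MR}, says that if $X$ is regular (Definition \ref{d:regular}), then $X$ has LII if and only if $\G_\delta(X)$ has LII.

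The proof in \cite{MR}, which is the only one we know of, rests on five lemmas about collars, on a bound for the degrees of the graph, and on a case analysis of the boundary of the vertex set attached to a geodesic domain.
It also invokes a lemma of Fern\'andez and Rodr\'{\i}guez \cite[Lemma 1.2]{FR}, which reduces LII to geodesic domains by comparing areas (see also \cite{Ma}).

Our purpose is to give a simpler proof, of a slightly stronger statement (Theorem \ref{t:main}).
The starting point is that $\G_\delta(X)$ is the intersection graph of a covering of $X$ by connected sets of comparable area.
Each direction of the comparison then takes one paragraph, with no degree bound and no distinction between balls and collars.
In particular, LII for the graph bounds the area of \emph{any} smooth domain of finite area by the length plus the number of its boundary curves.
Regularity is needed only to bound that number, so no area has to be compared with that of a geodesic domain.
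The background we use is the classical thick-thin decomposition, which is needed already to define the graph, and the standard facts on simple closed curves.

Several ingredients come from earlier work.
The graph and the notion of regularity are those of \cite{MR}.
The packing argument and the passage from vertices to unions of balls are Kanai's, and \cite{MR} extends them to collars.
Graphs associated with coverings are a familiar tool (see, e.g., \cite{GS}).
Filling in a domain and straightening its boundary is the idea behind \cite[Lemma 1.2]{FR}, and the use of Stokes' theorem in Lemma \ref{l:fill} is classical (cf.\ \cite{Y}).

\section{Background and technical results}

From now on $X$ is a non-exceptional Riemann surface, $d$ is its distance and $B_r(z)$ is an open ball.
We write $\inj(z)$ for half the infimum of the lengths of the non-contractible loops at $z$, and $CC(E)$ for the number of connected components of a set $E$.

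A \emph{smooth domain} is the interior of a connected bordered subsurface, closed in $X$, whose boundary consists of finitely many smooth Jordan curves.
By the usual smoothing (cf.\ \cite[Theorem 3.42 and Proposition 3.62]{AFP}), $h(X)$ can be computed with bounded smooth domains.
A \emph{geodesic domain} is a domain of finite area, neither simply nor doubly connected, which is bounded by finitely many simple closed geodesics.

\begin{definition}[\cite{MR}] \label{d:regular}
For a geodesic domain $G$ and $t>0$, let $\p_t G$ be the union of the components of $\p G$ of length at least $t$.
The surface $X$ is \emph{$t$-regular} if, for some $c>0$, we have $L(\p_t G)\ge c\,CC(\p G\setminus\p_t G)$ for all geodesic domains $G$.
It is \emph{regular} if it is $t$-regular for some $t>0$.
\end{definition}

Since $CC(\p_t G)\le L(\p G)/t$, such a surface satisfies, with $\kappa=1/t+1/c$,
\begin{equation} \label{eq:reg}
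CC(\p G)\le \kappa\, L(\p G) \qquad \text{for every geodesic domain } G .
\end{equation}

We recall two classical theorems.
The first one is the thick-thin decomposition; see \cite[Chapter 4]{Bu}, and \cite[Theorems 7.35.1 and 8.3.1]{Be} for the underlying estimates in arbitrary torsion-free Fuchsian groups.

\begin{theorem} \label{t:thin}
If $0<t<\Arcsinh 1$, then $\{z\in X:\inj(z)<t\}$ is the union of the following embedded open collars, whose closures are pairwise disjoint.

$(1)$ About each cusp, the collar of area $2\sinh t$. It is bounded by a horocycle of length $2\sinh t$.

$(2)$ About each simple closed geodesic $\g$ of length $\ell<2t$, the collar $\{z: d(z,\g)<w\}$, where $\cosh w=\sinh t/\sinh(\ell/2)$.
It has area $2\ell\sinh w$ and is bounded by two curves of length $\ell\cosh w$.
\end{theorem}

The second one is the straightening of simple closed curves.
Let us call a closed subset of $X$ a \emph{plug} if it is a compact disk, a compact annulus, or a closed disk punctured at a cusp.
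Plugs have finite area and cyclic (possibly trivial) fundamental group.

\begin{theorem} \label{t:curves}
Let $\sigma_1,\dots,\sigma_n$ be disjoint smooth Jordan curves in $X$ such that no plug is bounded by one or two of them.
Then some homeomorphism of $X$, equal to the identity outside a compact set, maps each $\sigma_i$ onto a simple closed geodesic of length at most $L(\sigma_i)$.
\end{theorem}

Indeed, the curves are non-contractible, not homotopic to a cusp and pairwise non-homotopic \cite{E}.
Hence they have simple, disjoint, length-minimizing geodesic representatives \cite[Section 3.3]{H}.
The two systems of curves differ by an ambient isotopy \cite[Appendix]{Bu}, which can be carried out in a compact subsurface containing the homotopies.

\begin{lemma} \label{l:fill}
Let $\Om$ be a bounded smooth domain and $H$ the image of $\pi_1(\Om)$ in $\pi_1(X)$.

$(1)$ If $H$ is cyclic (possibly trivial), then $A(\Om)\le L(\p\Om)$.

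$(2)$ If $H$ is not cyclic and \eqref{eq:reg} holds, then there is a smooth domain $\Om'\supseteq\Om$ of finite area with $\p\Om'\subseteq\p\Om$ and $CC(\p\Om')\le\kappa\,L(\p\Om')$.
\end{lemma}

\begin{proof}
(1) After a conjugation, $H$ acts on $\HH$ by maps $z\mapsto az+b$ with $a>0$ and $b\in\RR$.
These maps preserve the form $dx/y$, which has norm $1$ and whose differential is the area form.
Lift $\overline\Om$ to $\HH/H$ and apply Stokes' theorem.

(2) Let $\Om'$ be the union of $\Om$ with those of the finitely many components of $X\setminus\Om$ that are plugs.
It is a smooth domain of finite area and $\p\Om'\subseteq\p\Om$.

Suppose that a plug $R$ is bounded by curves of $\p\Om'$.
The connected set $\Om$ misses $\p R$, and it is not contained in $R$ because $H$ is not cyclic.
So $\Om$ misses $R$.
As $\p R\subseteq\p\Om$, the plug $R$ is a component of $X\setminus\Om$.
Hence $R\subseteq\Om'$, which contradicts $\p R\subseteq\p\Om'$.

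Thus Theorem \ref{t:curves} applies to $\p\Om'$.
The image $G$ of $\Om'$ under the resulting homeomorphism has geodesic boundary, finite area and non-cyclic fundamental group, so it is a geodesic domain.
Therefore $CC(\p\Om')=CC(\p G)\le\kappa\,L(\p G)\le\kappa\,L(\p\Om')$.
\end{proof}

\section{Surfaces, coverings and graphs}

We first recall the graph of \cite{MR}. Fix $\e,\delta>0$ with
\begin{equation} \label{eq:par}
2\sinh\delta\le\sinh\e<1 ;
\end{equation}
in particular, $\delta<1/2$.
Among the collars of Theorem \ref{t:thin} for $t=\e$, let $\TT$ be the family of those about a cusp or about a geodesic of length less than $2\delta$.
Put $Y=X\setminus\bigcup_{T\in\TT}T$.
In each component of $Y$ choose a maximal \emph{$\delta$-separated} set, that is, a maximal set of points at mutual distances $d\ge\delta$.
Let $P$ be the union of these sets.

The graph $\G=\G_\delta(X)$ has vertex set $P\cup\TT$ and two kinds of edges.
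Distinct points $p,q\in P$ are adjacent if they lie in the same component of $Y$ and $d(p,q)\le2\delta$.
A point $p\in P$ and a collar $T\in\TT$ are adjacent if $d(p,T)\le\delta$.

We assign to each vertex $v$ a \emph{cell} $U_v$, by setting $U_p=B_\delta(p)$ for $p\in P$ and $U_T=T$ for $T\in\TT$.
The cells are open and connected, and they cover $X$ by maximality.
The next lemma contains all that we need to know about them.

\begin{lemma} \label{l:cells}
The following statements hold, with $N=80/\delta^2$.

$(1)$ Distinct vertices $u,v$ are adjacent if and only if $\overline U_u\cap\overline U_v\neq\emptyset$.

$(2)$ Every cell satisfies $\delta^2\le A(U_v)\le4$ and $L(\p U_v)\le4$.

$(3)$ Every ball of radius $1$ meets at most $N$ of the sets $\overline U_v$.
\end{lemma}

\begin{proof}
By \eqref{eq:par}, each collar in $\TT$ about a geodesic has $\cosh w>2$, and so $w>1$.

(1) The complement in $X$ of the central geodesics of these collars retracts onto $Y$, by projecting each collar to its boundary.
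A path of length at most $2\delta$ with endpoints in $Y$ misses those geodesics, since $w>\delta$.
Hence its endpoints lie in the same component of $Y$.
It follows that $P$ is $\delta$-separated, and that distinct $p,q\in P$ are adjacent exactly when $d(p,q)\le2\delta$.
This gives (1), because different collars have disjoint closures.

(2) Theorem \ref{t:thin} with $t=\delta$ shows that $\inj\ge\delta$ on $Y$.
So $U_p$ is an embedded disk, and its area and boundary length lie between $\pi\delta^2$ and $2\pi\sinh\delta<\pi$.
For a cusp, $A(T)=L(\p T)=2\sinh\e$.
For a geodesic of length $\ell<2\delta$,
\[
L(\p T)=4\sinh\e\,\frac{\ell/2}{\sinh(\ell/2)}\,,
\qquad
A(T)=L(\p T)\tanh w ,
\]
and both $(\ell/2)/\sinh(\ell/2)$ and $\tanh w$ lie in $(1/2,1)$.
Thus, for every collar, $\delta^2<\sinh\e\le A(T)\le L(\p T)<4$.

(3) For each $\overline U_v$ that meets $B_1(x)$ we choose a point $z_v\in B_2(x)$.
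If $v\in P$, take $z_v=v$.
If $v=T\in\TT$, move a point of $\overline T\cap B_1(x)$ a distance at most $\delta$ towards the central geodesic or the cusp, to a point $z_T$ with $B_\delta(z_T)\subseteq T$.
The points $z_v$ are at mutual distances at least $\delta$, since $P$ is $\delta$-separated and the collars miss $P$ and each other.
Lift them to $\HH$, within distance $2$ of a fixed lift of $x$.
The disks of radius $\delta/2$ about the lifts are disjoint and have area at least $\pi\delta^2/4$.
They lie in a disk of radius $3$, whose area is less than $20\pi$.
\end{proof}

\begin{proposition} \label{p:down}
We have $h(\G)\ge\delta^2h(X)/(4N)$.
\end{proposition}

\begin{proof}
Let $S$ be a finite non-empty set of vertices; we may assume that $\p S$ is finite.
Put $\Om=\bigcup_{v\in S\cup\p S}U_v$.
Since the cells cover $X$, Lemma \ref{l:cells}(1) gives $\overline U_v\subseteq\Om$ for every $v\in S$.
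Hence $\p\Om\subseteq\bigcup_{v\in\p S}\p U_v$, and parts (2) and (3) of the lemma give
\[
L(\p\Om)\le4\,|\p S|,
\qquad
A(\Om)\ge\delta^2|S|/N .
\]
It remains to note that $h(X)A(\Om)\le L(\p\Om)$, although $\Om$ may be unbounded.
To see this, remove a closed collar of area and boundary length $\lambda$ about each of the finitely many cusps in $\Om$, apply the definition of $h(X)$, and let $\lambda\to0$.
\end{proof}

\begin{proposition} \label{p:up}
If $h(\G)>0$, then every smooth domain $\Om$ of finite area satisfies
\[
A(\Om)\le4N\big(1+h(\G)^{-1}\big)\big(L(\p\Om)+CC(\p\Om)\big).
\]
\end{proposition}

\begin{proof}
Consider the sets of vertices
\[
S=\{v:\overline U_v\subseteq\Om\},
\qquad
S'=\{v:\overline U_v\cap\p\Om\neq\emptyset\}.
\]
The set $S$ is finite, since $\delta^2|S|\le N A(\Om)$.
If $\overline U_v$ meets $\Om$, then $v\in S\cup S'$, by connectedness.
Hence the cells of $S\cup S'$ cover $\Om$, and $\p S\subseteq S'$ by Lemma \ref{l:cells}(1).
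Therefore
\[
A(\Om)\le4\big(|S|+|S'|\big)\le4\big(1+h(\G)^{-1}\big)|S'| .
\]
A curve of length $\ell$ is covered by at most $\ell+1$ balls of radius $1$, so Lemma \ref{l:cells}(3) gives $|S'|\le N\big(L(\p\Om)+CC(\p\Om)\big)$.
\end{proof}

\begin{theorem} \label{t:main}
Let $X$ be a regular non-exceptional Riemann surface, and let $\e,\delta>0$ satisfy \eqref{eq:par}.
Then $X$ has LII if and only if $\G=\G_\delta(X)$ has LII.
More precisely, with $\kappa$ as in \eqref{eq:reg},
\[
h(\G)\ge\frac{\delta^4}{320}\,h(X),
\qquad
h(X)\ge\frac{\delta^2}{320\,(1+\kappa)}\cdot\frac{h(\G)}{1+h(\G)}\,.
\]
\end{theorem}

\begin{proof}
The first inequality is Proposition \ref{p:down}.
For the second, assume that $h(\G)>0$, put $M=4N\big(1+h(\G)^{-1}\big)>1$, and let $\Om$ be a bounded smooth domain.
In case (1) of Lemma \ref{l:fill} we have $A(\Om)\le L(\p\Om)$.
In case (2), Proposition \ref{p:up} applied to $\Om'$ gives
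\[
A(\Om)\le A(\Om')\le M\big(L(\p\Om')+CC(\p\Om')\big)\le M(1+\kappa)\,L(\p\Om).
\]
Hence $h(X)^{-1}\le M(1+\kappa)$.
\end{proof}

\begin{remark}
In \cite[Theorem 3.7]{MR} it is assumed that $X$ is $(2\delta_2)$-regular, that $0<\e<\Arcsinh1$, and that
\[
0<\delta<\min\Big\{\delta_2,\ \log\frac1{\sinh\e}\,,\ \Arcsinh\Big(\frac{\sqrt3}{4}\sinh\e\Big)\Big\}.
\]
The last bound implies \eqref{eq:par}, so Theorem \ref{t:main} contains that result.
The other two bounds on $\delta$ are not needed.
\end{remark}

\begin{remark}
The application to Gromov boundaries in \cite[Section 4]{MR} also requires $\G$ to have bounded degree.
We did not use this, but it follows from Lemma \ref{l:cells}.
The closed cell of a neighbor of $p\in P$ meets $B_1(p)$.
The closed cell of a neighbor of $T\in\TT$ meets $\p T$, which lies in two balls of radius $1$.
So all degrees are at most $2N$.
\end{remark}

\end{document}
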